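\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}

\title{On four-dimensional anti-self-dual Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a four-dimensional Ricci flow which stays half conformally flat is either Einstein or locally conformally flat. The result is local and needs no soliton structure. It leads to a classification of all complete half conformally flat ancient solutions, with no curvature bound and no noncollapsing assumption. We also determine the complete half conformally flat Ricci solitons whose universal cover is not a gradient soliton.
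\end{abstract}

\section{Introduction.}
Hamilton's Ricci flow \cite{H82},
\[ \frac{\partial g}{\partial t}=-2\Ric, \]
usually develops singularities. Their blow-up limits are \emph{ancient solutions}, that is, solutions defined for $t\in(-\infty,T)$. The simplest solutions come from \emph{Ricci solitons}. These are metrics for which
\begin{equation}\label{soliton}
\Ric+\tfrac12\mathcal L_Vg=\lambda g
\end{equation}
with some vector field $V$ and constant $\lambda$. A soliton is shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$, and it is \emph{gradient} if one can take $V=\nabla f$. The round $S^4$, the cylinder $S^3\times\R$ and the Bryant soliton on $\R^4$ are gradient solitons which generate ancient solutions. Perelman's rotationally symmetric ancient solution on $S^4$ (see \cite{BDNS}) is not a soliton. All four have vanishing Weyl tensor $W$.

The case $W=0$ is well understood in dimensions $n\ge4$. Complete gradient solitons were classified by Zhang \cite{Zh} in the shrinking case, and by Cao--Chen \cite{CC} and Catino--Mantegazza \cite{CM} in the steady case. Catino, Mantegazza and Mazzieri \cite{CMM} then dispensed with the potential function. They showed that locally conformally flat ancient solutions are rotationally symmetric, and applied this to solitons which are not assumed to be gradient.

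On an oriented four-manifold $W=W^++W^-$. A metric is half conformally flat if one summand vanishes, and we choose the orientation so that it is \emph{anti-self-dual}, $W^+=0$. This class is much larger than the conformally flat one. For instance, it contains every metric conformal to a scalar-flat K\"ahler metric. Chen and Wang \cite{CW} discovered that an anti-self-dual \emph{gradient soliton} has $W=0$ wherever $\nabla f\ne0$, and classified the complete steady ones and the complete shrinking ones of bounded curvature. Later work weakened the curvature hypothesis in several directions, see \cite{CC2,WWW,CX1,CX2}, but the classification theorems there all concern gradient solitons. To our knowledge the underlying question has remained open, even for ancient solutions and for non-gradient solitons: \emph{which Ricci flows stay anti-self-dual?} We answer it here. All manifolds are connected and oriented.

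\begin{thm}\label{main}
Let $(M^4,g(t))$, $t\in I$, be a Ricci flow on an open interval $I$, not necessarily complete, with $W^+=0$ for all $t$. Then one of the following holds:
\begin{enumerate}
\item Every $g(t)$ is Einstein.
\item Every $g(t)$ has $W=0$. Near any point where its trace-free Ricci tensor is nonzero, it is a warped product $ds^2+\varphi(s)^2g_k$, where $g_k$ has constant curvature $k\in\{-1,0,1\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{ancient}
Up to scaling and time translation, a complete four-dimensional ancient solution with $W^+=0$ for all $t$ is one of the following:
\begin{enumerate}
\item A Ricci flat anti-self-dual manifold.
\item The shrinking round $S^4$, the shrinking Fubini--Study $\mathbb{CP}^2$, or a quotient of the shrinking round cylinder $S^3\times\R$.
\item The Bryant soliton.
\item Perelman's ancient solution on $S^4$.
\end{enumerate}
\end{thm}

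\begin{thm}\label{solitons}
Let $(M^4,g)$ be a complete manifold with $W^+=0$ which satisfies \eqref{soliton} and is not Einstein. Then $W=0$, and:
\begin{enumerate}
\item If $\lambda>0$, then $(M,g)$ is a finite quotient of $S^3\times\R$.
\item If $\lambda=0$, then $(M,g)$ is the Bryant soliton.
\item If $\lambda<0$, then the universal cover is either a gradient soliton, or is $\R\times\R^3$ with
\begin{equation}\label{nongrad}
g=ds^2+\varphi(s)^2|dx|^2,\qquad V=\xi(s)\,\partial_s+c\,x^i\partial_{x^i},\qquad c\neq0,
\end{equation}
up to adding a Killing field to $V$. There are complete expanding solitons of the form \eqref{nongrad} which are not gradient.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{ancient} assumes no curvature bound, curvature sign or noncollapsing. It covers, for example, every smooth blow-up limit of a compact flow along which $|W^+|$ stays bounded. In Theorem \ref{solitons} the field $V$ need not be complete. The new ingredient in both is Theorem \ref{main}. Once $W=0$ is known, we rely on the classifications in \cite{BN,CL,BDNS} and \cite{Zh,CC}.

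The proof of Theorem \ref{main} grows out of the idea of Chen and Wang. When $W^+=0$ the Cotton tensor is anti-self-dual as well. If it can be expressed through one distinguished vector, this half condition becomes very restrictive. The same vector can then be used to kill $W^-$, because an anti-self-dual form is determined by its contraction with any nonzero vector. In \cite{CW} the vector is $\nabla f$, and the Codazzi equation of the level sets of $f$ finishes the argument. Here the vector is supplied by the evolution equation of $W^+$, through a half version of an observation in \cite{CM}. It has no reason to be orthogonal to a family of hypersurfaces, and the main work is to prove that its twist vanishes. Remark \ref{sharp} shows that this difficulty is real.
\end{rmk}

\section{Proof of Theorem \ref{main}.}
We need less than the hypothesis of the theorem. Up to and including Proposition \ref{local}, we assume only that $g(t)$ is a smooth Ricci flow on an interval containing $t_0$, possibly as an endpoint, and that at each point
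\begin{equation}\label{second}
|W^+|_{g(t)}=o(|t-t_0|^2)\quad\text{as }t\to t_0.
\end{equation}
Everything is evaluated at $t_0$. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R_{ijij}=\langle R(e_i,e_j)e_j,e_i\rangle$. We regard the Schouten tensor $S=\frac12(\Ric-\frac R6g)$ also as an endomorphism.

\begin{lem}\label{eigen}
At every point $\Ric$ has an eigenvalue of multiplicity at least three. Hence, near a point where the trace-free Ricci tensor is nonzero,
\begin{equation}\label{S}
S=\mu g+\nu\,\theta\otimes\theta,\qquad \nu\ne0,
\end{equation}
where $\mu,\nu$ are smooth and $\theta$ is dual to a smooth unit vector field $e$. Moreover, the restriction of $\Delta R_{ij}+2R_{ikjl}R_{kl}$ to $e^\perp$ is a multiple of the metric.
\end{lem}

\begin{proof}
We use Uhlenbeck's evolving orthonormal frames. Let $A=W^++\frac R{12}\mathrm{Id}$ and $B:\Lambda^-\to\Lambda^+$ be the usual blocks of the curvature operator. By \cite{H86},
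\[ \partial_tA=\Delta A+2(A^2+2A^\#+BB^T),\qquad \partial_tR_{ij}=\Delta R_{ij}+2R_{ikjl}R_{kl}. \]
The trace-free part of $A^2+2A^\#$ is quadratic in $W^+$. By \eqref{second}, the tensors $W^+$, $\partial_tW^+$ and $\partial_t^2W^+$ vanish identically at $t_0$. Take the trace-free part of the first equation and of its time derivative. It follows that $BB^T$ and $\partial_t(BB^T)$ are both multiples of the identity.

Let $T$ be the trace-free Ricci tensor. An oriented orthonormal basis $e_0,\dots,e_3$ gives bases $(e_0\wedge e_i\pm e_j\wedge e_k)/\sqrt2$ of $\Lambda^\pm$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. In these bases $B_{ii}=\frac12(T_{00}+T_{ii})$. If $T$ is diagonal, with eigenvalues $\tau_0,\dots,\tau_3$, then $B$ is diagonal too, and
\[ 0=4(B_{ii}^2-B_{jj}^2)=(\tau_i-\tau_j)(\tau_0-\tau_k). \]
These three equations force three of the eigenvalues to agree.

Now assume \eqref{S}, and take $e_0=e$ with any oriented orthonormal basis of $e^\perp$. Then $B=\frac\nu2\mathrm{Id}$, so $\partial_t(BB^T)_{ii}=\frac\nu2\,\partial_t(T_{00}+T_{ii})$. Thus $\partial_tR_{ii}$ is the same for $i=1,2,3$. Since the basis is arbitrary, the last claim follows.
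\end{proof}

We now work on an open set where \eqref{S} holds, and split all tensors along $e$ and $H=e^\perp$. This is the Riemannian form of the calculus used for fluids in relativity \cite{El}. The letters $X,Y,Z$ denote vectors in $H$. The orientation gives $H$ a cross product, and a two-form $\alpha$ is anti-self-dual exactly when
\begin{equation}\label{asd}
\alpha(X,Y)=\alpha(X\times Y,e)\quad\text{for all }X,Y\in H.
\end{equation}
Let $D$ be the connection on $H$ obtained by projecting $\nabla$. It preserves the dot and cross products. For a function $u$, write $\dot u=e(u)$ and let $Du$ be the $H$-component of $\nabla u$. For a section $v$ of $H$ put $\dv v=\sum e_i\cdot D_{e_i}v$ and $\curl v=\sum e_i\times D_{e_i}v$, summing over an orthonormal basis of $H$. Finally, set
\[ a=\nabla_ee,\qquad \chi X=\nabla_Xe,\qquad EX=W(X,e)e,\qquad K=2\mu+\nu. \]
The endomorphism $E$ is symmetric and trace-free. As $W$ is anti-self-dual in each pair of indices, \eqref{asd} shows that $W=0$ if and only if $E=0$. Together with the decomposition of the curvature tensor into $W$ and $S$, it also gives
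\begin{equation}\label{curv}
R(X,e)e=KX+EX,\qquad R(X,Y)e=E(X\times Y).
\end{equation}

\begin{lem}\label{cotton}
There are a function $h$ and a section $\omega$ of $H$ such that
\begin{equation}\label{first}
\chi X=hX+\omega\times X,\qquad \dot\mu=\nu h,\qquad D\mu=-\nu\omega,\qquad D\nu=\nu(a+3\omega).
\end{equation}
Furthermore,
\begin{equation}\label{E}
EX=(\omega\cdot X)\omega-(a\cdot X)a-\tfrac13\big(|\omega|^2-|a|^2\big)X.
\end{equation}
\end{lem}

\begin{proof}
The Cotton tensor $C(v,w)=(\nabla_vS)w-(\nabla_wS)v$ is a constant multiple of the divergence of $W$. So it is a vector-valued anti-self-dual two-form. With $Z=X\times Y$, formula \eqref{S} gives
\begin{align}
C(X,Y)&=Z\times D\mu+\nu\,(\chi X\cdot Y-\chi Y\cdot X)\,e,\label{CXY}\\
C(Z,e)&=\nu\chi Z-\dot\mu Z+\big((D\mu+D\nu-\nu a)\cdot Z\big)e.\notag
\end{align}
By \eqref{asd} these vectors are equal. Define $h=\dot\mu/\nu$ and $\omega=-D\mu/\nu$. The $H$-components then give the formula for $\chi$. Hence $\chi X\cdot Y-\chi Y\cdot X=2\omega\cdot Z$, and the $e$-components give the formula for $D\nu$.

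Write $\Ric=\rho g+2\nu\,\theta\otimes\theta$. For a unit vector $X\in H$,
\begin{align*}
(\Delta\Ric)(X,X)&=\Delta\rho+4\nu\sum_{i=0}^3\langle\nabla_{e_i}e,X\rangle^2\\
&=\Delta\rho+4\nu\big((a\cdot X)^2+h^2+|\omega|^2-(\omega\cdot X)^2\big),\\
2R_{ikjl}R_{kl}X^iX^j&=2\rho^2+4\nu\,(K+EX\cdot X).
\end{align*}
By Lemma \ref{eigen} the sum does not depend on $X$. Therefore neither does $EX\cdot X+(a\cdot X)^2-(\omega\cdot X)^2$. Since $E$ is trace-free, \eqref{E} follows.
\end{proof}

The section $\omega$ is the twist of $e$. Indeed, for sections $X,Y$ of $H$ we have $\langle[X,Y],e\rangle=-2\omega\cdot(X\times Y)$. Consequently every function $u$ satisfies
\begin{equation}\label{comm}
\curl Du=-2\dot u\,\omega.
\end{equation}

\begin{lem}\label{structure}
Let $\psi=K+\dot h+h^2-\frac43|\omega|^2+\frac13|a|^2$. Then $\dv\omega=-a\cdot\omega$, and
\begin{align}
D_X\omega&=Dh\times X-(a\cdot\omega)X+2(a\cdot X)\omega-EX,\label{Domega}\\
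D_Xa&=\psi X+2(\omega\cdot X)\omega+\tfrac12(\curl a)\times X,\label{Da}\\
\curl\omega&=2h\omega-a\times\omega,\qquad \curl a=3a\times\omega-(6h+2\dot\nu/\nu)\,\omega,\label{curls}\\
Dh&=h\omega-\tfrac32\,a\times\omega.\label{Dh}
\end{align}
\end{lem}

\begin{proof}
Put $Z=X\times Y$ and $LX=D_X\omega$. From the definition of curvature,
\[ R(X,Y)e=(D_X\chi)Y-(D_Y\chi)X+2(\omega\cdot Z)a. \]
Insert \eqref{curv} and \eqref{first}, and use the identity $LX\times Y+X\times LY=(\operatorname{tr}L)Z-L^TZ$. The result is
\[ EZ=Z\times Dh+(\dv\omega)Z-L^TZ+2(\omega\cdot Z)a. \]
Its trace gives $\dv\omega=-a\cdot\omega$, and its transpose is then \eqref{Domega}. In the same way,
\[ KX+EX=R(X,e)e=D_Xa-(D_e\chi)X-\chi^2X-(a\cdot X)a. \]
The symmetric part of $D_e\chi+\chi^2$ sends $X$ to $(\dot h+h^2-|\omega|^2)X+(\omega\cdot X)\omega$. With \eqref{E}, this gives the symmetric part of \eqref{Da}. The skew part of \eqref{Da} is the definition of $\curl a$.

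Applying \eqref{comm} to $\mu$ and then to $\log|\nu|$, and using \eqref{first}, we get \eqref{curls}. On the other hand \eqref{Domega} gives $\curl\omega=2Dh+2a\times\omega$. Comparing the two expressions for $\curl\omega$ proves \eqref{Dh}.
\end{proof}

\begin{lem}\label{parallel}
We have $a\times\omega=0$.
\end{lem}

\begin{proof}
We take the curl of \eqref{Dh}. Put $p=a\cdot\omega$, and let $\equiv$ denote equality up to a multiple of $\omega$. Note that $(a\times\omega)\times\omega\equiv-|\omega|^2a$ and $(a\times\omega)\times a\equiv-pa$. By \eqref{E} and Lemma \ref{structure},
\begin{align*}
Ea&\equiv-\tfrac13\big(2|a|^2+|\omega|^2\big)a,\\
D_\omega a&\equiv-\tfrac32|\omega|^2a,\\
D_a\omega&\equiv-h\,a\times\omega+\big(\tfrac12p+\tfrac23|a|^2+\tfrac13|\omega|^2\big)a.
\end{align*}
It follows that
\begin{align*}
\curl(a\times\omega)&=(\dv\omega)a-(\dv a)\omega+D_\omega a-D_a\omega\\
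&\equiv h\,a\times\omega-\big(\tfrac32p+\tfrac23|a|^2+\tfrac{11}6|\omega|^2\big)a,\\
\curl(h\omega)&=Dh\times\omega+h\curl\omega\equiv\tfrac32|\omega|^2a-h\,a\times\omega.
\end{align*}
Since $\curl Dh\equiv0$ by \eqref{comm}, equation \eqref{Dh} yields
\[ \big(|a|^2+\tfrac94\,a\cdot\omega+\tfrac{17}4|\omega|^2\big)a-\tfrac52h\,a\times\omega\equiv0. \]
If $a\times\omega\neq0$, then $a$, $\omega$ and $a\times\omega$ are linearly independent, so the coefficient of $a$ vanishes. But this coefficient equals $|a+\frac98\omega|^2+\frac{191}{64}|\omega|^2>0$.
\end{proof}

\begin{prop}\label{local}
Assume \eqref{second}. Near any point where its trace-free Ricci tensor is nonzero, $g(t_0)$ has $W=0$ and is a warped product $ds^2+\varphi(s)^2g_k$.
\end{prop}

\begin{proof}
Suppose that $E\ne0$ on some open set. If $\omega$ vanished identically there, \eqref{Domega} would make the symmetric map $E$ skew. So we may shrink the set and assume $\omega\neq0$. By Lemma \ref{parallel}, $a=z\omega$ for a smooth function $z$, and $z^2\ne1$ by \eqref{E}.

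Now $Dh=h\omega$ and $\curl\omega=2h\omega$. Hence $\curl Dh=2h^2\omega$, and \eqref{comm} gives $\dot h+h^2=0$. Equation \eqref{Domega} becomes
\begin{equation}\label{Domega2}
D_X\omega=h\,\omega\times X+\Big(\frac{1-z^2}3-z\Big)|\omega|^2X+(z^2+2z-1)(\omega\cdot X)\omega.
\end{equation}
We compare the symmetric parts of \eqref{Da} and of $D_Xa=(Dz\cdot X)\omega+zD_X\omega$. Evaluating them on a unit vector orthogonal to $\omega$ gives
\[ \psi=z\Big(\frac{1-z^2}3-z\Big)|\omega|^2. \]
The remaining terms then give $Dz=(2+z-2z^2-z^3)\omega$. Put
\[ w=(1-z^2)|\omega|^2\neq0,\qquad N=(1+z)(2+z). \]
By the definition of $\psi$, these two relations read
\begin{equation}\label{Kz}
K=\tfrac13(4+z)w,\qquad Dz=(1-z)N\omega.
\end{equation}
From \eqref{Domega2} we also have $D|\omega|^2=\big(2z-\frac43(1-z^2)\big)|\omega|^2\omega$, and therefore
\begin{equation}\label{Dw}
Dw=-\tfrac23Nw\,\omega.
\end{equation}
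Differentiating $K$ by means of \eqref{Kz} and \eqref{Dw}, we find $DK=-\frac59(1+z)Nw\,\omega$. But \eqref{first} gives $DK=2D\mu+D\nu=(1+z)\nu\,\omega$. Hence
\[ \nu=-\tfrac59Nw. \]
In particular $N\ne0$, so $Dz\neq0$. Differentiate once more and use $D\nu=(z+3)\nu\,\omega$:
\[ z+3=(1-z)(2z+3)-\tfrac23(1+z)(2+z). \]
This says $(z+1)(2z+1)=0$. So $z=-\frac12$ on the whole open set, contradicting $Dz\ne0$.

Thus $W=0$ wherever \eqref{S} holds, and the Cotton tensor vanishes there. By \eqref{CXY} we get $D\mu=0$, that is, $\omega=0$. Then \eqref{E} gives $a=0$, and \eqref{Dh} gives $Dh=0$. So $\nabla\theta=h(g-\theta\otimes\theta)$. Locally $\theta=ds$ and $h=h(s)$, and $g$ is a warped product with $\varphi'/\varphi=h$. By the Gauss equation, each level set of $s$ has constant curvature $2\mu+h^2$.
\end{proof}

To pass from open sets to all of $M$ we use the local form of Bando's analyticity theorem.

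\begin{thm}[Kotschwar \cite{Ko}]\label{analytic}
If $g(t)$ is a smooth Ricci flow on an open time interval, complete or not, then each $g(t)$ is real analytic in geodesic normal coordinates.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J\subset I$ be the open set of times at which $W$ does not vanish identically. If $g(t)$ is not Einstein, then $W=0$ on an open set by Proposition \ref{local}, and so everywhere by Theorem \ref{analytic}. Hence $g(t)$ is Einstein for $t\in J$, and on each component of $J$ the flow only rescales the metric. At an endpoint of such a component lying in $I$, the metric would still be a multiple of the same metric, so this endpoint would belong to $J$. Therefore $J=I$ or $J=\emptyset$. The first case is (1). The second is (2), by Proposition \ref{local}.
\end{proof}

\begin{rmk}\label{sharp}
The order of vanishing in \eqref{second} is optimal for Proposition \ref{local}. On $\{r>0\}\subset\R^4$ consider
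\[ g=r^{-3}(dr^2+dx^2+dy^2)+r^{-5}(d\tau+x\,dy)^2. \]
This is $r^{-4}$ times the non-flat Gibbons--Hawking metric with harmonic function $r$. So $W^+=0$ and $W^-\ne0$ for a suitable orientation. The Schouten tensor has the form \eqref{S}, with $e$ parallel to $\partial_\tau$, $\mu=-r$ and $\nu=-2r$. Thus $BB^T$ is a multiple of the identity, and any local Ricci flow starting from $g$ has $|W^+|=O(t^2)$. Here the twist is nonzero: $|\omega|=\frac12\sqrt r$.
\end{rmk}

\section{Proof of Theorem \ref{ancient}.}
By Theorem \ref{main} the essential case is $W=0$. In this case the nonnegativity of the curvature goes back to Zhang \cite{Zh}, and rotational symmetry to \cite{CMM}. We include short proofs, so that it is clear that no curvature bound is used. They rest on two known results.

\begin{prop}[B.-L. Chen \cite{Ch}; see {\cite[Corollary 2.4]{CL}}]\label{chen}
On a complete ancient solution, let $u$ be a locally Lipschitz function with $(\partial_t-\Delta)u\ge\delta u^2$ in the barrier sense, for a constant $\delta>0$. Then $u\ge0$. In particular $R\geq0$.
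\end{prop}

It is enough to verify the inequality where $u<0$, since $u$ may be replaced by $\min(u,0)$.

\begin{thm}[Nomizu \cite{No}]\label{nomizu}
On a simply connected real analytic Riemannian manifold, a Killing field defined on a connected open set extends to a global Killing field.
\end{thm}

\begin{lem}\label{positive}
A complete four-dimensional ancient solution with $W=0$ has nonnegative curvature operator.
\end{lem}

\begin{proof}
By Lemma \ref{eigen}, the curvature operator at each point has an eigenvalue $x$ on $e\wedge H$ and an eigenvalue $y$ on $\Lambda^2H$. Here $e$ is arbitrary if $x=y$. Put $\sigma=R/6=x+y\geq0$ and $\ell=\min(x,y)$. In Hamilton's evolution equation \cite{H86}, the reaction terms for $x$, $y$ and $\sigma$ are respectively
\[ 2(x^2+2xy),\qquad 2(x^2+2y^2),\qquad 4(x^2+xy+y^2). \]
Following the scheme of \cite{Ch}, we prove $\sigma+m\ell\ge0$ for $m=0,\frac12,1,\dots$ by induction. Assume it for $m$, and consider a point where $u=\sigma+(m+\frac12)\ell<0$. There $\ell<0$ and $u^2\le\ell^2$. Since $\ell$ is the least eigenvalue, $(\partial_t-\Delta)u$ is bounded below in the barrier sense by the corresponding reaction term.

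If $\ell=y$, this term is at least $2y^2$. If $\ell=x$, write $y=q|x|$. The induction hypothesis says $m\le q-1$, so the term is
\[ x^2\big[4(1-q+q^2)-(2m+1)(2q-1)\big]\ge x^2\big[4(1-q+q^2)-(2q-1)^2\big]=3x^2. \]
In both cases $(\partial_t-\Delta)u\ge u^2$. Proposition \ref{chen} completes the induction, and letting $m\to\infty$ gives $\ell\ge0$.
\end{proof}

A flow is \emph{$\kappa$-noncollapsed} if, at every time, each ball $B(p,r)$ on which $R\le r^{-2}$ has volume at least $\kappa r^4$.

\begin{lem}\label{noncollapsed}
In the situation of Lemma \ref{positive}, let $M$ be simply connected. Then each $g(t)$ is a rotationally symmetric metric on $\R^4$, $S^4$ or $S^3\times\R$, and the flow is $\kappa$-noncollapsed for a universal $\kappa>0$.
\end{lem}

\begin{proof}
Fix $t$. If $g(t)$ is Einstein, it has constant nonnegative curvature and is rotationally symmetric. Otherwise it is a non-flat warped product on some open set. There $(k-\varphi'^2)/\varphi^2\ge0$ by Lemma \ref{positive}, which forces $k=1$.

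By Theorems \ref{analytic} and \ref{nomizu} and completeness, the Killing fields of the fibre generate an isometric action of $\mathrm{Spin}(4)$ on $M$. Its principal orbits are hypersurfaces, locally round, with isotropy algebra the standard $\mathfrak{so}(3)\subset\mathfrak{so}(4)$. This subalgebra is maximal, so any singular orbit is a point. As $M$ is simply connected, no orbit is a one-sided hypersurface, and the orbit space is not a circle. Hence $M$ is $\R^4$, $S^4$ or $S^3\times\R$, and $g(t)=ds^2+\varphi(s)^2g_{S^3}$ globally.

Nonnegative curvature gives $|\varphi'|\le1$ and $R\ge6(1-\varphi'^2)/\varphi^2$. Suppose $R\le r^{-2}$ on $B(p,r)$. Then $|\varphi'|\ge\frac12$ at the points of this ball where $\varphi\le r/4$. If $\varphi(p)<r/4$, move radially from $p$ in the direction in which $\varphi$ increases. In any case we find $p'$ with $d(p,p')\le r/2$ and $\varphi(p')\ge r/4$.

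Consider the points with $|s-s(p')|<r/8$ whose angular distance from $p'$ is less than $r/(4\varphi(p'))\le1$. They lie in $B(p,r)$, and $\varphi\ge\varphi(p')/2$ at each of them. So they fill a volume of at least $\kappa r^4$.
\end{proof}

The last inputs are the following two theorems. Recall that a four-dimensional flow has uniformly positive isotropic curvature if $\frac R6\mathrm{Id}-W^\pm\ge\delta R\,\mathrm{Id}>0$ for a constant $\delta>0$.

\begin{thm}[Petrunin \cite{Pe}]\label{petrunin}
There is a constant $C$ such that $\int_{B(p,r)}R\le Cr^2$ for every ball in a complete four-manifold of nonnegative sectional curvature.
\end{thm}

\begin{thm}[Brendle--Naff \cite{BN}, Cho--Li \cite{CL}, Brendle--Daskalopoulos--Naff--Sesum \cite{BDNS}]\label{kappa}
Let $(M^4,g(t))$ be a complete $\kappa$-noncollapsed ancient solution with uniformly positive isotropic curvature. If $M$ is noncompact, the solution is the Bryant soliton or a quotient of the shrinking round cylinder. If $M$ is diffeomorphic to $S^4$ and the curvature operator is nonnegative, it is the shrinking round sphere or Perelman's solution.
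\end{thm}

\begin{proof}[Proof of Theorem \ref{ancient}]
In case (1) of Theorem \ref{main} the Einstein constant is nonnegative, because the solution is ancient. If it is positive, then $M$ is compact, and is $S^4$ or $\mathbb{CP}^2$ by Hitchin's theorem \cite[Theorem 13.30]{Be}.

In case (2) we pass to the universal cover and apply Lemmas \ref{positive} and \ref{noncollapsed}. Suppose first that $R(p,t_1)=0$ for some $(p,t_1)$. By the strong maximum principle, $g(t)$ is Euclidean for $t\le t_1$. For $t>t_1$ we have $g(t)\le g(t_1)$, so $B_{t_1}(p,r)\subset B_t(p,r)$. Since $\partial_t\,d\!\vol=-R\,d\!\vol$, Theorem \ref{petrunin} gives
\[ \vol_tB_t(p,r)\ge\vol_tB_{t_1}(p,r)\ge\tfrac12\pi^2r^4-C(t-t_1)r^2. \]
Let $r\to\infty$. The equality case of the Bishop--Gromov theorem shows that $g(t)$ is flat.

Otherwise $R>0$ everywhere. As $W=0$, the isotropic curvature is uniformly positive, and Theorem \ref{kappa} identifies the universal cover. Only the cylinder has nontrivial oriented quotients. Indeed, every isometry of the Bryant soliton fixes its tip, and every orientation-preserving diffeomorphism of $S^4$ has a fixed point.
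\end{proof}

\section{Proof of Theorem \ref{solitons}.}
Let $\Psi_t$ be the local flow of $V/(1-2\lambda t)$. On a small ball and for small $|t|$, the metrics $g(t)=(1-2\lambda t)\Psi_t^*g$ form a Ricci flow with $W^+=0$. So $g$ is analytic by Theorem \ref{analytic}. The field $V$ is analytic too, because \eqref{soliton} implies $\Delta V+\Ric(V)=0$.

Since $g$ is not Einstein, Proposition \ref{local} provides a connected product neighbourhood $U$ on which $\nu\ne0$, $W=0$ and $g=ds^2+\varphi^2g_k$. By analyticity, $W=0$ on all of $M$.

\begin{lem}\label{field}
On $U$ we have $V=\xi(s)\partial_s+Y$. Here $Y$ is tangent to the fibres and independent of $s$, and $\mathcal L_Yg_k=2c\,g_k$ for a constant $c$. If $c\ne0$, then $k=0$.
\end{lem}

\begin{proof}
At $t=0$ we have $\mathcal L_V\Ric=\partial_t\Ric$, which is the Lichnerowicz Laplacian of $\Ric$. This tensor is invariant under the local isometries of the fibres, so it has no mixed component in $\R e\otimes H$. The same holds for $\mathcal L_Vg=2\lambda g-2\Ric$. Since $\Ric=\rho g+2\nu\,ds\otimes ds$ with $\nu\ne0$, the form $\mathcal L_Vds=d(Vs)$ must vanish on $H$. So $\xi=Vs$ depends only on $s$.

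Put $Y=V-\xi\partial_s$. The mixed component of \eqref{soliton} now gives $\partial_sY=0$. The $H$-component gives $\mathcal L_Yg_k=2(\lambda-\rho-\xi h)g_k$. The left side is independent of $s$, and the coefficient on the right depends only on $s$, so this coefficient is constant. A space of nonzero constant curvature has no local homothetic fields other than Killing fields.
\end{proof}

For data of the form \eqref{nongrad}, put $h=\varphi'/\varphi$, $\eta=\xi-3h$ and $b=c-\lambda$. The Ricci eigenvalues are $-3(h'+h^2)$ along $\partial_s$ and $-h'-3h^2$ along the fibres. So \eqref{soliton} is equivalent to
\begin{equation}\label{ode}
h'=\eta h+b,\qquad \eta'=\lambda+3h^2.
\end{equation}

\begin{lem}\label{odelemma}
If $\lambda\ge0$ and $c\ne0$, then \eqref{ode} has no solution on $\R$ with $h\not\equiv0$. If $\lambda<0$ and $|b|$ is small, then the solution with $h(0)=\eta(0)=0$ exists on $\R$.
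\end{lem}

\begin{proof}
The system is invariant under $(h,b)\mapsto(-h,-b)$ and under $(s,h,\eta)\mapsto(-s,-h,-\eta)$. For the first claim we may therefore assume $b\ge0$ and $h(s_0)>0$. Then $h>0$ on $[s_0,\infty)$, and $\eta$ is nondecreasing. If $\eta$ becomes positive on this interval, then from that point on
\[ (\eta h)'\ge\eta^2h+3h^3\ge(\eta h)^{3/2}, \]
and the solution blows up at a finite value of $s$. So $\eta$ is bounded on $[s_0,\infty)$, which forces $\lambda=0$ and $\int_{s_0}^\infty h^2<\infty$. But then $b=|c|>0$ and $h'\ge b-Ch$ for a constant $C>0$. Hence $\liminf_{s\to\infty}h>0$, a contradiction.

For the second claim it suffices, by symmetry, to consider $s\ge0$. As long as $3h^2\le|\lambda|/2$, we have $\lambda s\le\eta\le\lambda s/2$, and so
\[ |h(s)|\le|b|\int_0^se^{\lambda(s^2-r^2)/4}\,dr\le|b|\int_0^\infty e^{\lambda r^2/4}\,dr. \]
For small $|b|$ this keeps $3h^2$ strictly below $|\lambda|/2$, so the solution exists for all $s$.
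\end{proof}

\begin{proof}[Proof of Theorem \ref{solitons}]
Lift everything to the universal cover $\widetilde M$ and apply Lemma \ref{field}.

Suppose $c=0$. Then $Y$ is a Killing field of $g$, and it extends to $\widetilde M$ by Theorem \ref{nomizu}. The one-form dual to $V-Y$ is analytic and is closed on $U$. So it is exact on $\widetilde M$, which is thus a complete gradient soliton with $W=0$. If $\lambda>0$, such a soliton is a finite quotient of $\R^4$, $S^4$ or $S^3\times\R$ by \cite{Zh}. Since $g$ is not Einstein, $\widetilde M=S^3\times\R$. Moreover $\pi_1(M)$ is finite, as it is for every complete shrinking soliton \cite{Wy}. If $\lambda=0$, such a soliton is flat or the Bryant soliton by \cite{CC}. So $\widetilde M$ is the Bryant soliton, and $M=\widetilde M$ as before.

Suppose $c\neq0$. Then $g_k=|dx|^2$, and after subtracting a Killing field $Y=c\,x^i\partial_{x^i}$. The translations $\partial_{x^i}$ extend to complete Killing fields $Y_1,Y_2,Y_3$ on $\widetilde M$. By analyticity they commute, are mutually orthogonal and have equal length. This length never vanishes, for otherwise the isotropy representation would embed a three-dimensional abelian algebra in $\mathfrak{so}(4)$.

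Extend an $s$-line in $U$ to a geodesic $\gamma:\R\to\widetilde M$, and set $\varphi(s)=|Y_1|(\gamma(s))>0$. The analytic map $(s,x)\mapsto\exp(x^iY_i)\gamma(s)$ pulls $g$ back to $ds^2+\varphi^2|dx|^2$ on an open set, and hence on all of $\R\times\R^3$. This metric is complete, so the map is a covering and therefore an isometry. By analyticity \eqref{nongrad} holds globally. As $g$ is not flat, $h\not\equiv0$, and Lemma \ref{odelemma} gives $\lambda<0$.

It remains to exhibit non-gradient examples. Take $\lambda<0$ and the global solution of Lemma \ref{odelemma}, with $b$ small and $0<|b|<|\lambda|$. It defines a complete soliton \eqref{nongrad}. Its two Ricci eigenvalues differ at $s=0$, because $h'(0)=b\ne0$. Suppose that also $\Ric+\nabla^2f=\lambda'g$. Then $V-\nabla f$ is a homothetic field on a complete non-flat manifold. Such a field is Killing, so $\lambda'=\lambda$. Apply Lemma \ref{field} to $\nabla f$ near $s=0$. Since $df$ is closed and $\varphi$ is not constant, the fibre part of $\nabla f$ vanishes. So $h$ also solves a system \eqref{ode} with $b$ replaced by $-\lambda$. At $s=0$ this gives $b=h'(0)=-\lambda$, a contradiction.
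\end{proof}

\begin{rmk}
Non-gradient expanding solitons of a similar shape on surfaces were found by Topping and Yin \cite{TY}. The examples above show that the gradient property, which is automatic in parts (1) and (2) of Theorem \ref{solitons}, can fail in part (3).
\end{rmk}

\end{document}
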